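# Isoparametric hypersurfaces in reducible symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the isoparametric hypersurfaces of a simply connected Riemannian symmetric space that do not come from its factor of compact type or from a single irreducible noncompact factor. They form three explicit families. We also show that, outside one of these families, the unit normals of a connected isoparametric hypersurface are all congruent. No completeness or homogeneity is assumed. This gives a full classification in the product of a sphere, a Euclidean space and any number of real or complex hyperbolic spaces.

## 1. Introduction

A hypersurface is *isoparametric* if, locally, it and its nearby parallel hypersurfaces have constant mean curvature.

### Previous results

Tan, Xie and Yan [TXY] proved that isoparametric hypersurfaces of $\mathbb S^n\times\mathbb R^m$ and $\mathbb H^n\times\mathbb R^m$ make a constant angle with the factors, and classified the complete ones. The case $m=1$ is due to de Lima and Pipoli [LP1], who also proved the constant angle property for products of two space forms [LP2]. Chen, Liu and Yang [CLY] obtained the classification in $\mathbb S^n\times\mathbb H^m$ and treated higher codimension. Li, Tan and Yao [LTY] settled $\mathbb H^n\times\mathbb H^m$, extending [GMY]. All these results concern two factors of constant curvature.

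For general symmetric spaces, reduction theorems were known for *homogeneous* hypersurfaces. They are due to Díaz-Ramos, Domínguez-Vázquez and Otero [DDO] for reducible spaces of noncompact type, and to Otero, Solonenko and Tamaru [OST] for spaces of mixed type. Homogeneity is a real restriction: Domínguez-Vázquez and Sanmartín-López [DS] constructed inhomogeneous isoparametric hypersurfaces in every space of noncompact type and rank at least three.

### The theorem

Write a simply connected symmetric space as
$$M=M_+\times X\times\mathbb R^m,\qquad X=X_1\times\dots\times X_k,$$
with $M_+$ of compact type and the $X_i$ irreducible of noncompact type. Factors may be absent and may be scaled arbitrarily. Let $G$ be the product of $\mathrm{Isom}_0(M_+\times X)$ and the translations of $\mathbb R^m$. Two tangent vectors have the same *type* if they lie in the same $G$-orbit.

Choose $o\in X$ and an Iwasawa decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$ of the isometry algebra of $X$. Put $N=\exp\mathfrak n$, and let $\rho\in\mathfrak a$ be dual to half the sum of the positive roots, counted with multiplicity. We use two standard Riemannian submersions; see [H, D, DS].

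* The *Iwasawa projection* $\pi:M\to\mathfrak a\oplus\mathbb R^m$ is $\pi(x_+,\,n\exp(H)o,\,y)=(H,y)$ for $n\in N$. It satisfies
$$\Delta(v\circ\pi)=(\Delta v-2\langle\rho,\nabla v\rangle)\circ\pi. \tag{1.1}$$
* For a simple root $\alpha$, let $B_\alpha\ni o$ be the associated rank one boundary component. Let $S_\alpha$ be the group with Lie algebra $\ker\alpha\oplus\bigoplus_{\beta>0,\ \beta\notin\mathbb R\alpha}\mathfrak g_\beta$. The *rank one projection* $\pi_\alpha:X\to B_\alpha$ is $\pi_\alpha(sx)=x$ for $s\in S_\alpha$, $x\in B_\alpha$. Its fibres are minimal and its horizontal distribution is integrable. It factors through one $X_i$, and is just the projection onto $X_i$ if $X_i$ has rank one.

**Theorem.** *Let $\Sigma$ be a connected isoparametric hypersurface of $M$. Then one of the following holds.*

1. *The unit normal of $\Sigma$ has constant type, and is tangent to $M_+$ or to a single $X_i$. Thus $\Sigma$ is locally the product of an isoparametric hypersurface of that factor with the other factors.*
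2. *$\Sigma$ is an open part of the preimage of an affine hyperplane under an Iwasawa projection.*
3. *$\Sigma$ is an open part of $\pi^{-1}(S^{d-1}\times V)$. Here $\pi$ is an Iwasawa projection, $V\subset\mathfrak a\oplus\mathbb R^m$ is a linear subspace of codimension $d\ge2$ containing $\rho$, and $S^{d-1}$ is a round sphere in $V^\perp$.*
4. *$\Sigma$ is an open part of $\{\operatorname{dist}(f\circ\pi_\alpha,\pi_\beta)=c\}$ with $c>0$. Here $\pi_\alpha,\pi_\beta$ are rank one projections of two different factors $X_i,X_j$, and $f:B_\alpha\to B_\beta$ is a homothety.*

*Conversely, all these hypersurfaces are isoparametric.*

The converse follows from (1.1) for families 2 and 3. For family 4, the level sets of $\operatorname{dist}(f(x),y)$ in $B_\alpha\times B_\beta$ are the orbits of a cohomogeneity one action, and $\pi_\alpha\times\pi_\beta$ has minimal fibres.

Families 2 and 4 occur in [DDO, OST], and family 3 with $m=0$ is that of [DS]. What is new is that the list is complete. We do not classify the hypersurfaces inside $M_+$ or inside one $X_i$.

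**Corollary A.** *Let $m\ge1$. All connected isoparametric hypersurfaces of $(M_+\times X)\times\mathbb R^m$ make a constant angle with $\mathbb R^m$ if and only if $\operatorname{rank}X\le1$.*

*Proof.* Only family 3 can have nonconstant angle. If $\operatorname{rank}X\le1$, then $\rho\in V$ forces $V^\perp\subset\mathbb R^m$. Otherwise let $V^\perp$ be spanned by a vector of $\mathfrak a$ orthogonal to $\rho$ and a vector of $\mathbb R^m$; then every angle occurs. ∎

**Corollary B.** *The normal Jacobi operator of a connected isoparametric hypersurface of $M$ has constant eigenvalues, unless the hypersurface belongs to family 3.*

Indeed, the normals in families 1, 2 and 4 have constant type. This statement also has content when $M$ is irreducible.

**Corollary C.** *In a product of at most one sphere, a Euclidean space, and any number of real or complex hyperbolic spaces of arbitrary curvatures, the connected isoparametric hypersurfaces are the open parts of the following:*

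* *products of an isoparametric hypersurface of one factor with the other factors;*
* *the hypersurfaces of families 2 and 3;*
* *products of a tube around the graph of a homothety between two hyperbolic factors with the other factors.*

The isoparametric hypersurfaces of each of these factors are known [CR, C, DDS], so this is a complete classification. It contains the hypersurface classifications of [TXY, LP1, CLY, LTY]. The case $\mathbb S^1\times\mathbb R^m$ of [TXY] is covered by lifting to $\mathbb R^{m+1}$.

### Method

As in [LP1, TXY], we start from the Jacobian $D(r)$ of the normal flow, which is an exponential polynomial. We extend it to a function on a flat. A two-parameter version of this extension was used for $\mathbb H^n\times\mathbb H^m$ in [LTY].

Section 2 shows that either the normal has constant type and is tangent to $M_+$ or to $X$, or $D$ has a single exponent. Section 3 treats the second case using Lagrangian submanifolds of adjoint orbits. Sections 4 and 5 treat normals with components in two noncompact factors.

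## 2. The Jacobian determinant

Let $u$ be the signed distance to a small piece of $\Sigma$, defined on $\Omega\cong\Sigma\times(-\varepsilon,\varepsilon)$. Put $\xi=\nabla u$ and $S=\nabla\xi$. Then $\Delta u=h(u)$ for some function $h$.

Since $\Sigma$ has constant mean curvature, $\Sigma$ and $u$ are real analytic. Each alternative of the Theorem is expressed by analytic equations on $\Sigma$. We may therefore replace $\Sigma$ by any nonempty connected open subset, and we do so freely.

Fix a closed Weyl chamber in a maximal flat of $M$, and let $\tau(p)$ be the vector in it having the type of $\xi(p)$. The map $\tau$ is constant along normal geodesics. After shrinking, $\tau$ takes values in one open face of the chamber and is analytic. Let $\mathfrak c$ be the linear span of this face.

For $H\in\mathfrak c$ put $\widehat H(p)=g_*H$, where $g\in G$ is any element with $g_*\tau(p)=\xi(p)$. This vector field is well defined, because the stabilizer of $\tau(p)$ fixes the face pointwise.

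Write $TM=E\oplus F$ on $\Omega$, where $F=\ker R(\cdot,\xi)\xi$ and $E=F^\perp$. Let $P_E,P_F$ be the projections. We take the roots to be real on $X$ and imaginary on $M_+$. Let $\Lambda_H$ be the operator on $E$ that acts on the root space of a positive root $\alpha$ by $\alpha(H)$. These operators commute and depend linearly on $H$, and $R(\cdot,\widehat H)\widehat H=-\Lambda_H^2P_E$. The operator $\Lambda=\Lambda_\tau$ is invertible. We have
$$\nabla_v\widehat H=\Lambda_H\Lambda^{-1}P_ESv,\qquad P_FSv=\widehat{d\tau(v)}. \tag{2.1}$$
Indeed, in a parallel frame along a curve, $\xi=k(t)\tau(t)$ and $\widehat H=k(t)H$, with $k(t)$ in the isotropy group and $k(0)=1$. Hence $Sv=[\dot k,\tau]+d\tau(v)$ and $\nabla_v\widehat H=[\dot k,H]$, which gives (2.1).

Define
$$\Phi_p(H,r)=\det\big(\cosh(\Lambda_H)P_E+\sinh(\Lambda_H)\Lambda^{-1}P_ES+P_F+rP_FS\big).$$
This is a finite sum $\sum_\chi c_\chi(p,r)e^{\chi(H)}$, where the $\chi$ are integer combinations of roots and the $c_\chi$ are polynomials in $r$.

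By (2.1) and the Jacobi equation, $\Phi_p(H,0)$ is the Jacobian of $p\mapsto\exp_p\widehat H$. For $p\in\Sigma$, the Jacobian of the normal flow is
$$D(r)=\Phi_p(r\tau(p),r)=\sum_\nu q_\nu(r)e^{\nu r}. \tag{2.2}$$
It equals $\exp\int_0^rh$ for small $r$, so it is independent of $p$. Here the $q_\nu$ are nonzero polynomials, and we call the distinct numbers $\nu\in\mathbb C$ the *exponents* of $D$. The addition formulas for $\cosh$ and $\sinh$ give
$$\Phi_{\exp_p(r\xi)}(H,0)=\Phi_p(r\tau+H,r)/D(r). \tag{2.3}$$

Let $\tau_0+Z$ be the affine hull of $\tau(\Sigma)$, where $Z$ is a linear subspace and $\tau_0\perp Z$. Whatever we prove for $\Sigma$ also applies to the other level sets of $u$. They have the same $\tau_0$, the same $Z$ and the same exponents.

**Lemma 1.** *For $p\in\Sigma$ and $z\in Z$ we have $\Phi_p(t\tau_0+z,r)=\sum_\nu q_\nu(r)e^{\nu t}$.*

*Proof.* Restrict the forms $\chi$ to $\mathbb R\tau_0+Z$ and merge those that agree. The analytic functions $\chi\circ\tau$ on $\Sigma$ are then distinct, and $\chi\circ\tau$ is constant exactly when $\chi|_Z=0$.

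So for $p$ in a dense set, the numbers $\chi(\tau(p))$ are distinct, and those with $\chi|_Z\ne0$ are not exponents of $D$. Compare coefficients in (2.2). We get $c_\chi(p,\cdot)=q_\nu$ if $\chi|_Z=0$ and $\chi(\tau_0)=\nu$ is an exponent, and $c_\chi(p,\cdot)=0$ otherwise. The formula follows for these $p$, and for all $p$ by continuity. ∎

If $H\in\mathfrak c$ is orthogonal to $Z$, then (2.1) and the symmetry of $S$ give $S\widehat H=0$. Hence the integral curves of $\widehat H$ are geodesics along which $\xi$ is parallel. Along them $u$ grows at the constant rate $\langle H,\tau\rangle$.

**Lemma 2.** *Let $H\perp Z$ and $a=\langle H,\tau\rangle\neq0$. Suppose that $\operatorname{div}\widehat H=\partial_t|_0\Phi(tH,0)$ is constant on each level set of $u$. Then for each $p\in\Sigma$ there is a function $k$ such that, for small $r,t$,*
$$\Phi_p(r\tau+tH,r)=k(r)\,\Phi_p\big((t+r/a)H,0\big).$$

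*Proof.* Write $\operatorname{div}\widehat H=a\,g'(u)$. The Jacobian of the flow of $\widehat H$ at a point $q$ with $u(q)=r$ is $\Phi_q(tH,0)=e^{g(r+at)-g(r)}$. Apply this at $q=p$ and at $q=\exp_p(r\xi)$, and use (2.3). ∎

**Lemma 3.** *Let $E'\subset E_p$ be a sum of root spaces and let $S'$ be the compression of $S$ to $E'$. Suppose that $J(t)=\cosh(t\Lambda)+\sinh(t\Lambda)\Lambda^{-1}S'$ is invertible on $E'$ for all real $t$. Then $E'$ is tangent to $X$, and $-\Lambda\le S'\le\Lambda$.*

*Proof.* The symmetric operator $U=J'J^{-1}$ solves $U'+U^2=\Lambda^2$ on $\mathbb R$. If $\Lambda^2e=-\omega^2e$ with $|e|=1$ and $\omega>0$, then $x=\langle Ue,e\rangle$ satisfies $x'\le-x^2-\omega^2$ and blows up in finite time. So $\Lambda$ is real and positive on $E'$.

The invertible operator $\Lambda\coth(t\Lambda)+S'$ is then positive definite for $t>0$ and negative definite for $t<0$. Let $t\to\pm\infty$. ∎

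**Proposition 4.** *If $D$ has at least two exponents, then $\tau$ is constant and $\xi$ is tangent to $M_+$ or to $X$.*

*Proof.* **The type is constant.** Suppose $Z\ne0$. If $\tau_0=0$, Lemma 1 shows that $D$ is a polynomial, contrary to the assumption. So $a=|\tau_0|^2\in(0,1)$. By Lemma 1 on each level set, Lemma 2 applies to $H=\tau_0$. It gives
$$\sum_\nu q_\nu(r)e^{\nu(r+t)}=k(r)\sum_\nu q_\nu(0)e^{\nu(t+r/a)}.$$
Hence $q_\nu(0)k(r)=q_\nu(r)e^{\nu(1-1/a)r}$ for every exponent $\nu$. As $a\ne1$, this cannot hold for two different $\nu$. So $\tau$ is constant. By (2.1), $P_FS=0$. Thus $\Phi_p(H,r)$ does not depend on $r$, and the $q_\nu$ are constants.

**There is no Euclidean component.** The $\mathbb R^m$-component $e$ of $\xi$ is constant, so locally $u=u_1+\langle e,y\rangle$ with $u_1$ a function on $M_+\times X$. Differentiating $\Delta u=h(u)$ along $e$ gives $h'|e|^2=0$. If $h$ were constant, $D$ would have one exponent. So $e=0$.

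**The compact and noncompact parts do not mix.** Suppose that the $M_+$-component $\tau_+$ of $\tau$ has $a=|\tau_+|^2\in(0,1)$. Since $\chi(\tau_+)=i\operatorname{Im}\chi(\tau)$ for all $\chi$,
$$\Phi_p(r\tau+t\tau_+,0)=\sum_\nu q_\nu e^{\nu r+it\operatorname{Im}\nu}.$$
This is independent of $p$, and the same holds on every level set. So Lemma 2 applies to $H=\tau_+$. Comparing coefficients of $e^{i\omega t}$ gives
$$k(r)\sum_{\operatorname{Im}\nu=\omega}q_\nu=e^{-i\omega r/a}\sum_{\operatorname{Im}\nu=\omega}q_\nu e^{\nu r}.$$
If $\omega$ is the imaginary part of an exponent, the right side is a nonzero exponential sum whose exponents all have imaginary part $\omega(1-1/a)$. So only one such $\omega$ exists, and $\Phi_p(t\tau_+,0)=e^{i\omega t}$ never vanishes. This contradicts Lemma 3 for $E'=E\cap TM_+\ne0$. ∎

## 3. The case of one exponent

### 3.1 The moment map

We now work in $X$. For $p\in X$ let $\mathfrak g=\mathfrak k_p\oplus\mathfrak p_p$ be the Cartan decomposition, with involution $\theta$, and identify $\mathfrak p_p$ with $T_pX$. Let $\mathcal B$ be the invariant form on $\mathfrak g$ that induces the metric. On each simple ideal it is a positive multiple of the Killing form.

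Let $w$ be a local function whose gradient is nonzero and has constant type. Define $S,E,F,\Lambda_H$ from $\nabla w$ as above. By (2.1), $SF=0$ and $SE\subset E$. Put
$$\mu(p)=\nabla w(p)\in\mathfrak p_p\subset\mathfrak g.$$
Then $\mu$ takes values in one adjoint orbit $\mathcal O$. The derivative of $w$ along a Killing field $K\in\mathfrak g$ is $\mathcal B(\mu,K)$.

Fix $p$ and write $\mu=\mu(p)$. Let $\mathfrak g^\lambda$ be the $\lambda$-eigenspace of $\operatorname{ad}\mu$, and put $\mathfrak n^+=\mathfrak g^{>0}$ and $\mathfrak n^-=\mathfrak g^{<0}$. Each $y\in T_\mu\mathcal O=\mathfrak n^-\oplus\mathfrak n^+$ equals $[K_y,\mu]$ for a unique $K_y\in\mathfrak n^-\oplus\mathfrak n^+$. The standard symplectic form of $\mathcal O$ is $\omega(y,y')=\mathcal B(K_y,y')$. Let $\operatorname{ev}(y)\in E$ be the value at $p$ of the Killing field $K_y$.

Write $v=v^++v^-$ for $v\in E$, with $v^\pm\in\mathfrak n^\pm$. Then $\mathcal B(v^+,v'^-)=\frac12\langle v,v'\rangle$, and each $v^\pm$ has value $v/2$ at $p$. Since $d\mu(v)=Sv+[v,\mu]$, we have $d\mu(F)=0$. For $v\in E$ and $y=d\mu(v)$,
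$$y=((S-\Lambda)v)^++((S+\Lambda)v)^-,\qquad K_y=(v-\Lambda^{-1}Sv)^++(v+\Lambda^{-1}Sv)^-. \tag{3.1}$$
In particular $\operatorname{ev}(d\mu(v))=v$. Formula (3.1) and the symmetry of $S$ show that $\omega$ vanishes on $d\mu(E)$. So $\mu$ is locally a submersion onto a Lagrangian submanifold $\mathcal Y\subset\mathcal O$. We need two properties of $\mathcal Y$.

**Fibres.** The set $\mathcal F=\{q:\mu\in\mathfrak p_q\}=\exp_pF$ is the parallel set of the geodesic $\exp(t\mu)p$. The pairs $(q,\mu')$ with $\mu'\in\mathcal Y\cap\mathfrak p_q$ form a manifold of dimension $\dim X$, so the graph of the map $\mu$ is open in it. Thus, for $q$ near $p$ and $\mu'\in\mathcal Y$ near $\mu$,
$$\mu(q)=\mu'\iff\mu'\in\mathfrak p_q. \tag{3.2}$$

**Ruling.** Let $Q$ be the parabolic subgroup with Lie algebra $\mathfrak g^{\ge0}$. The orbit $\mathcal O$ fibres equivariantly over the flag manifold of $Q$. The fibre through $\mu$ is the affine space $\mu+\mathfrak n^+$, and the differential sends $y$ to $K_y\bmod\mathfrak g^{\geq0}$.

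Suppose that $\mathfrak s^+=T\mathcal Y\cap\mathfrak n^+$ has locally constant dimension. Then $\mathcal Y$ projects locally onto a submanifold $\mathcal U$. Since $\mathcal Y$ is Lagrangian, $\mathfrak s^+$ is the $\mathcal B$-annihilator of $T\mathcal U$ in $\mathfrak n^+$. It therefore depends only on the point of $\mathcal U$. Consequently *the fibres of $\mathcal Y\to\mathcal U$ are open subsets of the affine spaces $\mu+\mathfrak s^+$*. This is the classical description of such a Lagrangian as a twisted conormal bundle. The same holds for $\mathfrak s^-=T\mathcal Y\cap\mathfrak n^-$.

### 3.2 A rigidity statement

Call a function on $X$ *horospherical* if it has the form $n\exp(H)o\mapsto\langle\zeta,H\rangle+\mathrm{const}$ for some Iwasawa decomposition and some nonzero $\zeta\in\mathfrak a$. Its gradient has constant type. Its Hessian at $o$ is $0$ on $\mathfrak a$ and is $-\beta(\zeta)$ on the root space $\mathfrak p_\beta\subset T_oX$, for each $\beta>0$.

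The base point $o$ can be moved to any point of $X$ without changing the function or the group $N$. The flats $n\exp(\mathfrak a)o$ are the maximal flats asymptotic to the Weyl chamber at infinity determined by $N$.

**Proposition 5.** *Suppose that $\nabla w\ne0$ has constant type and $(\operatorname{Hess}w)^2=-R(\cdot,\nabla w)\nabla w$. Then $w$ is locally horospherical. Moreover, a horospherical function is determined up to a constant by its gradient and Hessian at one point.*

*Proof.* We have $S^2=\Lambda^2$ on $E$. So $E$ is the orthogonal sum of the $\Lambda$-invariant spaces $\ker(S+\Lambda)$ and $\ker(S-\Lambda)$, whose dimensions are locally constant. By (3.1),
$$T\mathcal Y=\mathfrak s^+\oplus\mathfrak s^-,\qquad\mathfrak s^\pm=(\ker(S\pm\Lambda))^\pm .$$
Hence $\mathcal B$ vanishes on $T\mathcal Y$.

Shrink $\mathcal Y$ to a product neighbourhood for its two rulings. For $\mu_1,\mu_2\in\mathcal Y$ there is $\mu_3\in\mathcal Y$ with $\mu_1-\mu_3\in\mathfrak s^+(\mu_3)$ and $\mu_2-\mu_3\in\mathfrak s^-(\mu_3)$. Thus $\mu_1-\mu_2\in T_{\mu_3}\mathcal Y$ is a null vector. By polarization, $\mathcal B$ vanishes on
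$$\mathfrak v=\operatorname{span}\{\mu_1-\mu_2:\mu_1,\mu_2\in\mathcal Y\}.$$
All points of $\mathcal O$ have the same $\mathcal B$-length, so also $\mathcal B(\mu,\mathfrak v)=0$.

The space $\mathfrak v^\perp$ consists of the Killing fields along which $w$ has constant derivative, so it is a subalgebra. By the invariance of $\mathcal B$, the subspace $\mathfrak v\subset\mathfrak v^\perp$ is an ideal of it. In particular $\mathbb R\mu+\mathfrak v$ is a subalgebra with ideal $\mathfrak v$.

The algebra $\mathfrak v$ is solvable. Otherwise it would contain a copy of $\mathfrak{sl}_2(\mathbb R)$ or $\mathfrak{su}(2)$, on which $\mathcal B$ is a positive multiple of the Killing form. Also, $\mathfrak v$ is spanned by the tangent spaces of $\mathcal Y$, hence by nilpotent elements. By Lie's theorem all its elements are nilpotent.

So $\mathbb R\mu+\mathfrak v$ is solvable and acts on $\mathfrak g$ with real eigenvalues. Every such subalgebra lies in an Iwasawa subalgebra $\mathfrak a\oplus\mathfrak n$, by the conjugacy of maximal triangular subalgebras [Mo]. The corresponding group is transitive on $X$, so we may take $\mathfrak a\subset\mathfrak p_p$. Then $\mu\in\mathfrak a$ and $\mathfrak v\subset\mathfrak n$.

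Let $w_0(n\exp(H)p)=\langle\mu,H\rangle$. Both $w$ and $w_0$ are invariant under the Killing fields in $L=T_\mu\mathcal Y\subset\mathfrak v$. By (3.2), both have gradient $\mu$ along $\mathcal F$ near $p$. The values at $p$ of the fields in $L$ span $E=(T_p\mathcal F)^\perp$. Hence $w-w_0$ is constant near $p$.

This argument determines $w$ near $p$, up to a constant, from $\mu$ and $L$, and hence from its gradient and Hessian at $p$. Horospherical functions are analytic and satisfy the hypothesis, so the last assertion follows. ∎

**Proposition 6.** *If $D$ has one exponent, then $\Sigma$ belongs to family 2 or 3.*

*Proof.* By Lemma 1, at every point of $\Omega$ the function $\log\Phi_p(H,r)$, for $H\in\mathbb R\tau_0+Z$, is a linear function of $H$ plus a function of $r$. In particular $\Phi_p(t\tau,0)$ never vanishes. By Lemma 3, $\xi$ has no $M_+$-component, and the symmetric operator $\Theta=\Lambda^{-1/2}P_ES\Lambda^{-1/2}$ on $E$ has operator norm at most $1$.

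Taking second derivatives at the origin gives
$$0=\partial_t\partial_r\log\Phi_p(t\tau,r)=-|P_FSP_E|^2,$$
$$0=\partial_t^2\log\Phi_p(tH,0)=\operatorname{tr}\Lambda_H^2-\operatorname{tr}(\Lambda_H\Theta\Lambda_H\Theta).$$
The second identity is the equality case of the Cauchy–Schwarz inequality, so $\Theta\Lambda_H\Theta=\Lambda_H$. For $H=\tau$ this gives $|\det\Theta|=1$, and hence $\Theta^2=1$. Therefore $\Theta$ commutes with $\Lambda_H$ for all $H\in\mathbb R\tau_0+Z$.

Fix $p_0\in\Sigma$ and put $H=\tau(p_0)$. By (2.1), $\nabla\widehat H=\Lambda_H\Theta P_E$. This operator is symmetric, and its square is $-R(\cdot,\widehat H)\widehat H$. So $\widehat H$ is locally the gradient of a linear function on $\mathbb R^m$ plus a function on $X$. The latter is constant or, by Proposition 5, horospherical. Thus $\widehat H$ is horizontal for an Iwasawa projection $\pi$.

The vectors $\xi$ and $\widehat H$ lie in the same open face, so every maximal flat tangent to $\widehat H$ is tangent to $\xi$. Hence $\xi$ is horizontal too, and locally $u=v\circ\pi$ with $|\nabla v|=1$. By (1.1),
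$$D(r)=e^{-2r\langle\rho,\nabla v\rangle}\det(1+r\operatorname{Hess}v).$$
So the Euclidean hypersurface $\{v=0\}$ has constant principal curvatures, and $\langle\rho,\nabla v\rangle$ is constant on it. By Segre's theorem [CR], it is an open part of a hyperplane or of a cylinder $S^{d-1}\times V$ with $d\geq2$. In the second case, constancy of $\langle\rho,\nabla v\rangle$ means that $\rho\in V$. ∎

## 4. Two noncompact factors: the determinant

By Propositions 4 and 6, only the following case remains. The function $D$ has at least two exponents, $\tau$ is constant, and $\xi$ is tangent to $X$ but not to a single $X_i$.

We may take $M=X=X'\times X''$, with $\tau=\tau_1+\tau_2$ and both components nonzero. Put
$$a=|\tau_1|^2,\qquad b=|\tau_2|^2=1-a,\qquad\varphi_p(s,t)=\Phi_p(s\tau_1+t\tau_2,0).$$
Let $P_1,P_2$ denote the projections onto the two factors, both in $TX$ and in $\mathfrak g$. Apply Section 3.1 to $w=u$, shrinking so that $\dim\mathfrak s^+$ is constant. Fix $p\in\Sigma$ and identify $H\in\mathfrak c$ with $\widehat H(p)$, so that $\tau=\mu$.

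For any Lagrangian subspace $L\subset T_\mu\mathcal O$ define, up to a nonzero constant factor,
$$\Phi_L(H)=\det(\operatorname{ev}\circ e^{-\operatorname{ad}H}:L\to E).$$
By (3.1), for $L=T_\mu\mathcal Y$ this is $\Phi_p(H,0)$.

Let $\operatorname{gr}_HL=\lim_{r\to\infty}e^{-r\operatorname{ad}H}L$. This is an $\operatorname{ad}H$-invariant Lagrangian subspace. It is spanned by the lowest $\operatorname{ad}H$-components of the elements of $L$. Choose a basis of $L$ whose lowest components form a basis of $\operatorname{gr}_HL$. Using these bases,
$$\Phi_{\operatorname{gr}_HL}(H')=\lim_{r\to\infty}e^{-\kappa r}\Phi_L(rH+H'),\qquad\kappa=-\operatorname{tr}(\operatorname{ad}H|_{\operatorname{gr}_HL}). \tag{4.1}$$

Write $\operatorname{gr}=\operatorname{gr}_\mu$ and $\mathfrak s=L\cap\mathfrak n^+$. Then $\operatorname{gr}L$ is the sum of $\operatorname{gr}\mathfrak s$ and its $\mathcal B$-annihilator in $\mathfrak n^-$. The map $\operatorname{ev}$ sends these two summands onto orthogonal complements in $E$, so $\Phi_{\operatorname{gr}L}(0)\ne0$. Hence, as $r\to\infty$,
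$$\Phi_L(r\mu)\sim C\,e^{(\operatorname{tr}\Lambda-2\operatorname{wt}\mathfrak s)r},\qquad C\neq0,\qquad\operatorname{wt}\mathfrak s:=\int_0^\infty\dim(\mathfrak s\cap\mathfrak g^{\ge\lambda})\,d\lambda. \tag{4.2}$$

**Lemma 7.** *For $L=T_\mu\mathcal Y$, the space $\operatorname{gr}\mathfrak s$ is invariant under $P_1$.*

*Proof.* Suppose not. We move to infinity along a line of the ruling and obtain a limit that contradicts (4.2).

**Step 1: choice of the line.** Use the inner product $-\mathcal B(\cdot,\theta\cdot)$. For some $\lambda>0$, the compression of $P_1$ to $\operatorname{gr}\mathfrak s\cap\mathfrak g^\lambda$ has an eigenvalue $\delta\in(0,1)$. Let $V_1+V_2$ be an eigenvector, where $V_1,V_2\neq0$ are its components in the two factors. Then
$$K^\circ=\theta\big((1-\delta)V_1-\delta V_2\big)\in\mathfrak g^{-\lambda}$$
annihilates $\operatorname{gr}\mathfrak s$, so it lies in $\operatorname{gr}L$. The element
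$$C_0=[K^\circ,V_1+V_2]=(1-\delta)[\theta V_1,V_1]-\delta[\theta V_2,V_2]$$
is a nonzero vector of $\mathfrak p_p$. Hence $\mathcal B(C_0,C_0)>0$.

Choose $V\in\mathfrak s$ with lowest component $V_1+V_2$. Choose $y_0\in L$ such that $K=K_{y_0}$ has lowest component $K^\circ$.

Let $\widetilde{\mathcal Y}$ be the affine bundle over $\mathcal U$ obtained by extending the fibres of $\mathcal Y\to\mathcal U$ to full affine spaces. It is Lagrangian by analyticity. For $s\in\mathbb R$, let $n_s\in\exp\mathfrak n^+$ be the element with $\operatorname{Ad}(n_s)\mu=\mu+sV$. Solving this equation order by order in $s$ shows that $\log n_s$ is a polynomial whose coefficient of $s^j$ lies in $\mathfrak g^{\ge j\lambda}$. Put
$$L_s=\operatorname{Ad}(n_s^{-1})T_{\mu+sV}\widetilde{\mathcal Y},\qquad\mathfrak s_s=L_s\cap\mathfrak n^+=\operatorname{Ad}(n_s^{-1})\mathfrak s .$$

**Step 2: $\Phi_{L_s}(r\mu)=\Phi_{L_s}(0)D(r)$ for all $s$.** For small $s$, (3.2) gives $\mu(n_sp)=\mu+sV$. Moreover,
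$$\tfrac{d}{ds}u(n_sp)=\mathcal B(\mu+sV,\dot n_sn_s^{-1})=0,$$
so $n_sp\in\Sigma$. The identity for small $s$ is thus (2.2) at $n_sp$, transported to $p$ by the isometry $n_s^{-1}$. It holds for all $s$ by analyticity.

Along a sequence $s\to\infty$, let $L_s\to L_\infty$ and $\mathfrak s_s\to\mathfrak s_\infty\subset L_\infty\cap\mathfrak n^+$. The identity is a linear condition on Plücker coordinates, so it holds for $L_\infty$. By (4.2),
$$\operatorname{wt}(L_\infty\cap\mathfrak n^+)=\operatorname{wt}\mathfrak s .$$
On the other hand, $\operatorname{Ad}(n_s^{-1})$ preserves each $\mathfrak g^{\geq\lambda'}$, and dimensions of intersections cannot drop in a limit. So $\operatorname{wt}\mathfrak s_\infty\ge\operatorname{wt}\mathfrak s$. As $\operatorname{wt}$ increases strictly under proper inclusion,
$$L_\infty\cap\mathfrak n^+=\mathfrak s_\infty. \tag{4.3}$$

**Step 3: a further vector in the limit.** Take a curve $\mu(t)$ in $\mathcal Y$ with $\mu(0)=\mu$ and $\mu'(0)=y_0$. Take a section $V(t)\in\mathfrak s^+(\mu(t))$ with $V(0)=V$. Since $V(t)\in\mathfrak n^+(\mu(t))$,
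$$V':=V'(0)\in[K,V]+\mathfrak n^+=C_0+\mathfrak n^+.$$
In particular $\mathcal B(V',V')=\mathcal B(C_0,C_0)$. The vector $y_0+sV'$ is tangent to $\widetilde{\mathcal Y}$ at $\mu+sV$. Therefore
$$y(s)=\operatorname{Ad}(n_s^{-1})(y_0+sV')=y_0+sy_1+s^2y_2+\cdots\in L_s .$$
Here $y_j\in\mathfrak g^{\ge(j-1)\lambda}$. Since $y_j\in T_\mu\mathcal O$, it follows that $y_j\in\mathfrak n^+$ for $j\ge1$.

Compare coefficients of $s^2$ in $\mathcal B(y(s),y(s))=\mathcal B(y_0+sV',y_0+sV')$. This gives $2\mathcal B(y_0,y_2)=\mathcal B(C_0,C_0)$. The lowest component of $y_0$ is $\lambda K^\circ$, so
$$\mathcal B(K,y_2)=\mathcal B(C_0,C_0)/(2\lambda)>0,\qquad\mathcal B(K,y_j)=0\quad(j\ge3).$$
Hence $\mathcal B(K,y(s))\to\infty$. But for $W\in\mathfrak s_s$ we have $\mathcal B(K,W)=\omega(y(s),W)=0$.

So the component of $y(s)$ orthogonal to $\mathfrak s_s$ tends to infinity. This component lies in $L_s\cap(y_0+\mathfrak n^+)$. After normalization, a subsequence converges to a unit vector of $L_\infty\cap\mathfrak n^+$ orthogonal to $\mathfrak s_\infty$. This contradicts (4.3). ∎

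**Lemma 8.** *There are real constants $c,c',C,r_j$ and $\nu_j>0$, and an integer $l\geq1$, such that*
$$\varphi_p(s,t)=e^{c(s-t)}D(as+bt),\qquad D(r)=Ce^{c'r}\prod_{j=1}^l\sinh\big(\nu_j(r-r_j)\big).$$

*Proof.* Follow the flow of $\widehat{\tau_1}$ for a small time $s$, which raises $u$ by $as$. Then follow the normal flow for time $r$. The composition is $p\mapsto\exp_p(s\widehat{\tau_1}+r\xi)$. The chain rule gives, as in [LTY],
$$\varphi_p(s+r,r)=\varphi_p(s,0)\,D(as+r)/D(as). \tag{4.4}$$
By analyticity this holds for all $r$.

Let $L=T_\mu\mathcal Y$. By Lemma 7, $\operatorname{gr}L$ is invariant under $\operatorname{ad}\tau_1=P_1\operatorname{ad}\mu$. So $\Phi_{\operatorname{gr}L}(s\tau_1)$ is a nonzero multiple of an exponential in $s$. Let $r\to\infty$ in (4.4) and use (4.1) and (4.2). We obtain $\varphi_p(s,0)=e^{cs}D(as)$. Substituting this into (4.4) gives the first formula.

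Put $W=b\tau_1-a\tau_2$. By the first formula, translation by $rW$ only multiplies $\varphi_p$ by $e^{cr}$. By (4.1) and (4.2), $D(r)$ is therefore a nonzero multiple of $\Phi_{L'}(r\mu)$, where $L'=\operatorname{gr}_WL$. We compute this determinant.

Write $K_y=x^-+z^+$ with $x,z\in E$. Then $2\operatorname{ev}(e^{-r\operatorname{ad}\mu}y)=e^{r\Lambda}x+e^{-r\Lambda}z$. For $\nu>0$ put
$$E^\nu=\big(\ker(\Lambda-a\nu)\cap TX'\big)\oplus\big(\ker(\Lambda-b\nu)\cap TX''\big),$$
with the inner product $a\langle\cdot,\cdot\rangle\oplus b\langle\cdot,\cdot\rangle$. The eigenspaces of $\operatorname{ad}W$ for $-ab\nu$ and $ab\nu$ are parametrized by $(x_1,z_2)\in E^\nu$ and $(z_1,x_2)\in E^\nu$, respectively.

Since $L'$ is an $\operatorname{ad}W$-invariant Lagrangian, there are subspaces $U_\nu\subset E^\nu$ such that $L'$ is given by
$$(x_1,z_2)\in U_\nu,\qquad(z_1,-x_2)\in U_\nu^\perp .$$
Decompose $E^\nu$ orthogonally into minimal subspaces invariant under both $P_1$ and the orthogonal projection onto $U_\nu$. These are lines and planes. A line contributes an exponential to the determinant. In a plane, $U_\nu$ is spanned by $(\cos\vartheta\,e_1,\sin\vartheta\,e_2)$ with $0<\vartheta<\pi/2$, and the contribution is
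$$\det\begin{pmatrix}e^{a\nu r}\cos\vartheta&e^{-a\nu r}\sin\vartheta\\e^{-b\nu r}\sin\vartheta&e^{b\nu r}\cos\vartheta\end{pmatrix}=e^{\nu r}\cos^2\vartheta-e^{-\nu r}\sin^2\vartheta .$$
This proves the second formula. We have $l\ge1$ because $D$ has at least two exponents. ∎

## 5. Two noncompact factors: the focal submanifold

Let $r_0$ be a real zero of $D$, of order $d-1\geq1$. The order of the zero equals the multiplicity of the focal point, so $p\mapsto\exp_p(r_0\xi)$ has constant rank on $\Sigma$. After shrinking, its image is a connected analytic submanifold $\Sigma_0$ of codimension $d$. The velocities $\eta$ of the normal geodesics at time $r_0$ fill an open subset of the unit normal bundle of $\Sigma_0$. This bundle is connected, so by analyticity all unit normals of $\Sigma_0$ have type $\tau$.

For $\eta$ in this open subset, the Jacobian of the normal exponential map of $\Sigma_0$ at $r\eta$ is a fixed multiple of $D(r_0+r)/r^{d-1}$. By analyticity this holds for all unit normals. Replacing $\eta$ by $-\eta$ shows that this function of $r$ is even.

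So the finite set of real zeros of $D$ is symmetric about each of its points, and is therefore a single point. Lemma 8 now gives
$$D(r_0+r)=C'\prod_{j=1}^{d-1}\sinh(\nu_jr). \tag{5.1}$$

Let $T$ and $\mathcal N$ be the tangent and normal spaces of $\Sigma_0$ at a point. We have $|P_1\eta|^2=a|\eta|^2$ for all $\eta\in\mathcal N$. Put
$$\mathcal N_i=P_i\mathcal N,\quad T_1=TX'\ominus\mathcal N_1,\quad T_2=TX''\ominus\mathcal N_2,\quad T_0=(\mathcal N_1\oplus\mathcal N_2)\ominus\mathcal N .$$
Then $T=T_0\oplus T_1\oplus T_2$. There is an isometry $I:\mathcal N_1\to\mathcal N_2$ such that
$$\mathcal N=\{\sqrt a\,e+\sqrt b\,Ie\},\qquad T_0=\{\sqrt b\,e-\sqrt a\,Ie\}. \tag{5.2}$$

**Lemma 9.** *For every $\eta\in\mathcal N$, the shape operator $A_\eta$ of $\Sigma_0$ vanishes on $T_0$ and preserves $T_1$ and $T_2$. On $T_1\oplus T_2$ it satisfies $A_\eta^2=-R(\cdot,\eta)\eta$.*

*Proof.* The assertions are homogeneous polynomial conditions on $\eta$. So we may assume that $\eta$ is the velocity of the normal geodesic from some $p\in\Sigma$. Write $A=A_\eta$, extend $\Lambda$ by zero on $F$, and put $\Gamma=sP_1+tP_2$ and $\ell=as+bt$.

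The initial data of the $\Sigma_0$-Jacobi fields are the pairs $(v,n-Av)$ with $v\in T$ and $n\in\mathcal N$. This space is spanned by $(0,\eta)$ and the data at time $r_0$ of the $\Sigma$-Jacobi fields orthogonal to the geodesic. On it, consider the map
$$(J,J')\mapsto\cosh(\Lambda\Gamma)J+\frac{\sinh(\Lambda\Gamma)}{\Lambda}J'.$$
We compute its determinant using both descriptions. In the second, the $E$-part contributes $\varphi_p(r_0+s,r_0+t)$ and the $F$-part contributes $\langle\Gamma\eta,\eta\rangle=\ell$. By Lemma 8 and (5.1),
$$\det\frac{\sinh(\Lambda\Gamma)}{\Lambda}\cdot\det{}_T\big(P_T\Lambda\coth(\Lambda\Gamma)-A\big)=C''\,\ell\,e^{c(s-t)}\prod_j\sinh(\nu_j\ell),\qquad C''\ne0. \tag{5.3}$$

Let $s,t>0$. By (5.2), the inverse $\widetilde\Gamma$ of $P_T\Gamma^{-1}|_T$ acts on $T_0,T_1,T_2$ by the scalars $\sigma=st/\ell$, $s$, $t$, respectively. Also $\det\Gamma/\det\widetilde\Gamma=\ell^d$. Divide (5.3) by $\ell^d$, take logarithms, and compare the terms homogeneous of degree two in $(s,t)$. With $\varkappa=\sum\nu_j^2$, this gives
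$$\tfrac16\operatorname{tr}(\Lambda^2\Gamma^2)+\tfrac13\operatorname{tr}_T(\widetilde\Gamma P_T\Lambda^2\Gamma)-\tfrac12\operatorname{tr}\big((\widetilde\Gamma A)^2\big)=\tfrac16\varkappa\ell^2 .$$
Let $m_i$ and $e_i$ be the traces of the compressions of $\Lambda^2$ to $\mathcal N_i$ and $T_i$, respectively. Let $A_{ij}$ be the blocks of $A$. The identity reads
$$\begin{aligned}\tfrac16\varkappa\ell^2={}&\tfrac{s^2}2\big(\tfrac{m_1}3+e_1-|A_{11}|^2\big)+\tfrac{t^2}2\big(\tfrac{m_2}3+e_2-|A_{22}|^2\big)-st|A_{12}|^2\\&+\sigma\Big[s\big(\tfrac{bm_1}3-|A_{10}|^2\big)+t\big(\tfrac{am_2}3-|A_{20}|^2\big)\Big]-\tfrac{\sigma^2}2|A_{00}|^2 .\end{aligned}$$
This is an identity of rational functions, and the left side has no pole along $\ell=0$. So $A_{00}=0$, and the square bracket equals $\kappa\ell$ for a constant $\kappa$. Comparing coefficients,
$$\tfrac{bm_1}3-|A_{10}|^2=a\kappa,\qquad\kappa-|A_{12}|^2=\tfrac{ab\varkappa}3,\qquad\tfrac{m_1}3+e_1-|A_{11}|^2=\tfrac{a^2\varkappa}3 .$$
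Eliminating $\kappa$ and $m_1$ yields
$$\big(e_1-|A_{11}|^2\big)+\tfrac ab|A_{12}|^2+\tfrac1b|A_{10}|^2=0. \tag{5.4}$$

For $s=t=r\ne0$, the right side of (5.3) is nonzero. As in Lemma 3, this gives $-P_T\Lambda\le A\le P_T\Lambda$ on $T$. Let $\Lambda'$ be the compression of $\Lambda$ to $T_1$. Then $\Lambda'\pm A_{11}\ge0$, and so
$$e_1-|A_{11}|^2\ \ge\ \operatorname{tr}\Lambda'^2-|A_{11}|^2=\operatorname{tr}\big((\Lambda'-A_{11})(\Lambda'+A_{11})\big)\ \ge\ 0 .$$
By (5.4), $A_{12}=0$, $A_{10}=0$, and both inequalities are equalities. The first equality says that $\Lambda$ preserves $T_1$. The second gives $(\Lambda'-A_{11})(\Lambda'+A_{11})=0$. Adding the transpose, we get $A_{11}^2=\Lambda'^2$. The same argument applies to $T_2$. ∎

The projection $\Sigma_0\to X'$ is a submersion with fibres tangent to $T_2$. For a normal field $\eta$ and $v\in T$,
$$\nabla_v(P_1\eta)\equiv-P_1A_\eta v\pmod{\mathcal N_1}.$$
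By Lemma 9, the right side vanishes for $v\in T_0\oplus T_2$. So $\mathcal N_1$ is constant along the fibres and descends to a distribution on an open subset of $X'$. This distribution is autoparallel, since $P_1T_0=\mathcal N_1$.

Its orthogonal complement $T_1$ is tangent to the slices $\{x:(x,y)\in\Sigma_0\}$, so it is integrable. The shape operator of a slice in the direction $P_1\eta$ is $A_\eta|_{T_1}$. The next lemma therefore applies to this foliation, and likewise to the corresponding foliation in $X''$.

**Lemma 10.** *Consider a foliation of codimension $d\ge2$ on an open subset of a symmetric space of noncompact type. Suppose that its normal distribution is autoparallel, that all unit normals have the same type, and that the leaves satisfy $A_\zeta^2=-R(\cdot,\zeta)\zeta$ on their tangent spaces for every normal $\zeta$. Then locally the leaves are the fibres of a rank one projection.*

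*Proof.* **Two horospherical functions.** Fix a point $o$. The integral manifold of the normal distribution through $o$ is open in a complete totally geodesic submanifold $B$. A flat plane contains unit vectors of infinitely many types, so $B$ has rank one. The foliation is Riemannian, and near $o$ it is given by a Riemannian submersion $\varpi$ to $B$.

Let $\gamma$ be a unit speed geodesic of $B$ with $\gamma(0)=o$ and $\gamma'(0)=\zeta$. Let $\psi_\pm$ be the Busemann functions on $B$ of its two ends, with signs and constants chosen so that $\psi_\pm(\gamma(t))=t$. Their gradients agree exactly on $\gamma$. Their Hessians are the positive and the negative square root of $-R(\cdot,\nabla\psi_\pm)\nabla\psi_\pm$.

Put $w_\pm=\psi_\pm\circ\varpi$. The Hessian of $w_\pm$ is block diagonal, with blocks $\operatorname{Hess}\psi_\pm$ and $-A_{\nabla w_\pm}$. By Proposition 5, the functions $w_\pm$ extend to global horospherical functions.

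Let $\mathcal F$ be the parallel set of $\gamma$. By (3.2) and analyticity, the moment maps $\mu_\pm$ of $w_\pm$ both equal $\zeta\in\mathfrak g$ on $\mathcal F$. For $q\in\mathcal F$ put
$$\mathcal H_q=\mathbb R\zeta\oplus\operatorname{im}(\operatorname{Hess}w_+-\operatorname{Hess}w_-)_q .$$
The spaces $L_\pm=\operatorname{im}d\mu_\pm$ are constant along $\mathcal F$. Since $\operatorname{ev}\circ d\mu_\pm$ is the identity on $E$, the kernel on $E$ of the difference of the Hessians is isomorphic to $L_+\cap L_-$. So $\mathcal H$ is an analytic vector bundle over $\mathcal F$.

Near $o$ we have $\mathcal F\subset\varpi^{-1}(\gamma)$, and there $\mathcal H_q$ is the normal space of the foliation. By analyticity, $\mathcal H_q$ is a Lie triple system for every $q\in\mathcal F$.

**Identification of the root.** The Weyl chambers at infinity defining $w_+$ and $w_-$ are asymptotic to maximal flats containing $\gamma$. So they lie in the ideal boundary of $\mathcal F$. As $\mathcal F$ is a symmetric subspace of full rank, it contains a maximal flat asymptotic to both chambers.

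Let $o'$ be a point of this flat, $\mathfrak a\ni\zeta$ its tangent space, and $\Delta_\pm$ the two resulting systems of positive roots. The formula for the Hessian of a horospherical function gives
$$\mathcal H_{o'}=\mathbb R\zeta\oplus\bigoplus_{\beta\in\Psi}\mathfrak p_\beta,\qquad\Psi=\{\beta\in\Delta_-\setminus\Delta_+:\beta(\zeta)\ne0\}\neq\emptyset .$$
For $\beta\in\Psi$ and $0\ne v\in\mathfrak p_\beta$, the vector $[v,[v,\zeta]]$ is a nonzero multiple of the vector dual to $\beta$. It lies in $\mathcal H_{o'}\cap\mathfrak a=\mathbb R\zeta$. So $\Psi$ contains a unique indivisible root $\alpha$, and every root in $\Delta_-\setminus\Delta_+$ is proportional or orthogonal to $\alpha$.

We claim that $\alpha$ is simple in $\Delta_-$. Otherwise $\alpha=\beta+\beta'$ with $\beta,\beta'\in\Delta_-$, and we may assume $\beta\notin\Delta_+$. The root $\beta$ is not proportional to $\alpha$, so $\beta\perp\alpha$. Reflecting $\alpha-\beta$ in $\beta$ shows that $\alpha+\beta$ is a root. It lies in $\Delta_-\setminus\Delta_+$ and is neither proportional nor orthogonal to $\alpha$, a contradiction.

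**Identification of the foliation.** Let $\pi_\alpha$ be the rank one projection defined by $(o',\mathfrak a,\Delta_-)$. Pull back by $\pi_\alpha$ the two signed Busemann functions of the geodesic $\exp(t\zeta)o'$ in $B_\alpha$. We obtain the horospherical functions with gradient $\zeta$ at $o'$ for the positive systems $\Delta_-$ and $s_\alpha\Delta_-$, where $s_\alpha$ is the reflection in $\alpha$.

The systems $s_\alpha\Delta_-$ and $\Delta_+$ contain the same roots not vanishing on $\zeta$. So the two pullbacks have the same Hessians at $o'$ as $w_-$ and $w_+$. By Proposition 5 they equal $w_-$ and $w_+$ up to constants. Near $o$, the set
$$\{\nabla w_+=\nabla w_-,\ w_+=w_+(o)\}$$
is therefore both a leaf of the foliation and a fibre of $\pi_\alpha$.

Both $\varpi$ and $\pi_\alpha$ are Riemannian submersions with integrable horizontal distribution. For each of them, the nearby fibres are obtained from this common fibre by exponentiating its parallel normal fields. So they have the same fibres near $o$. ∎

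### End of the proof of the Theorem

By Lemma 10 there are rank one projections $\pi_\alpha$ of $X'$ and $\pi_\beta$ of $X''$ such that, locally, $T_1\oplus T_2$ is the vertical space of $\Pi=\pi_\alpha\times\pi_\beta$. They factor through two different irreducible factors of $X$.

Thus $\Sigma_0$ is locally the preimage under $\Pi$ of a submanifold of $B_\alpha\times B_\beta$ with tangent spaces $\Pi_*T_0$. By (5.2), this submanifold is the graph of a local homothety of ratio $\sqrt{a/b}$. Since $B_\alpha$ and $B_\beta$ are simply connected symmetric spaces, it extends to a homothety $f:B_\alpha\to B_\beta$.

The normal geodesics of $\Sigma_0$ are horizontal for $\Pi$. So $\Pi$ maps $\Sigma$ into the tube of radius $|r_0|>0$ around the graph of $f$. This tube is a level set of $\operatorname{dist}(f(x),y)$. Hence $\Sigma$ belongs to family 4. ∎
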